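\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\pmset}{\{\pm1\}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\TV}{\mathsf{dist}_{\mathsf{TV}}}
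\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\bin}{bin}

\title{A Short Proof of the Tight Bound for\\ Distribution-Free Halfspace Testing with Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Ferreira Pinto Jr., Harms, Patel, and Servedio showed that distribution-free sample-based
testing of halfspaces has sample complexity $\Theta((n+\log(1/\delta))/\eps)$. Their upper bound
holds with one-sided error over $\R^n$, and their lower bound holds against two-sided error over
$\pmset^n$. We give short proofs of both bounds. The lower bound comes from the fact that a sparse
random graph is usually a forest. The upper bound comes from flipping one coin per sample. The only
outside result we use is Carath\'eodory's theorem.
\end{abstract}

\setcounter{tocdepth}{2}
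\tableofcontents

\section{Introduction}

When the obvious algorithm for a problem turns out to be optimal, one hopes that the reason is
nearly as obvious. This paper gives such a reason for halfspace testing.

A \emph{halfspace} is a function $h(x)=\sign(\inn{w,x}-t)$ with $w\in\R^n$ and $t\in\R$; we set
$\sign(0)=1$. A \emph{distribution-free sample-based} tester sees independent examples $(x,f(x))$
with $x\sim\cD$, and knows neither the function $f$ nor the distribution $\cD$. Except with
probability $\delta$, it must accept if $f$ is a halfspace, and reject if $f$ is
\emph{$\eps$-far}, meaning that
\[
  \dist_\cD(f,h):=\Pr_{x\sim\cD}[f(x)\ne h(x)]>\eps\qquad\text{for every halfspace }h .
\]
The obvious algorithm, which we call the \emph{consistency tester}, accepts exactly when some
halfspace fits all the examples. It never rejects a halfspace, so its error is one-sided.

How many samples does it need, and can a cleverer tester use fewer? Chen, Ferreira Pinto Jr., Harms,
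Patel, and Servedio answered both questions. We give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CFHPS26}}]\label{thm:main}
Let $n\ge2$, $0<\eps\le1/10$ and $0<\delta\le1/3$. The consistency tester is a halfspace tester over
$\R^n$ when given $O\big(\frac{n+\log(1/\delta)}{\eps}\big)$ samples. Conversely, every halfspace
tester needs $\Omega\big(\frac{n+\log(1/\delta)}{\eps}\big)$ samples, even if it has two-sided error
and the domain is $\pmset^n$.
\end{theorem}

The numbers $1/10$ and $1/3$ are chosen for convenience. The upper bound needs no such restriction,
and for large $n$ the lower bound allows any constants below $1/2$ (Remark~\ref{rem:range}).

\paragraph*{Comparison to prior work.}
A lower bound of $\Omega(n/(\eps\log n))$ was proved in \cite{BFH21} by a reduction from
support-size distinction. The only proofs of the tight lower bound that we know are the two in
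\cite{CFHPS26}: a $\chi^2$ calculation for Gaussian slabs, which works over $\R^n$, and a ``lock and
key'' argument, which works over the cube. The latter hides a label $b$ by appending to a point $x$
the binary expansion of $\lfloor\inn{a,x}\rfloor+b$, for a random key $a$, and then absorbs the
labels into a small translation of the key. We borrow this idea, and also the standard use of a heavy
dummy point. We change the points $x$ and the NO instances, and with them the analysis. Our step of
solving for vertex values on a random forest is familiar from perfect hashing \cite{CHM92}, and the
principle that a tester learns nothing until it sees a cycle appears in \cite{GR02}.

The upper bound in \cite{CFHPS26} is deduced from the learning theorem of \cite{BHMZ20} for stable
sample-compression schemes. Our argument is a coin-flipping version, in the style of Clarkson and
Shor \cite{CS89}, of the hold-out argument behind that theorem. We apply it to the point of a convex
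hull nearest the origin. Hayakawa, Lyons, and Oberhauser \cite{HLO23} used the same point to show
that $\lceil 3d/\alpha\rceil$ random vectors in $\R^d$ have a given point of Tukey depth $\alpha$ in
their convex hull with probability at least $1-2^{-d}$. Their result is not phrased in terms of
testing, but it also implies the upper bound. They prove it by a recursion on the sample size,
established first for distributions with a density.

\paragraph*{Significance of the simplifications.}
Three parts of the proof in \cite{CFHPS26} become unnecessary.

The first is random matrix theory. There the points $x$ are uniform in the cube, the translation is
found with a pseudoinverse, and its length is controlled by a theorem on the least singular value of
a subgaussian matrix. Our vectors $x$ are edges of a graph, and the translation is found by walking
down a tree.

The second is the passage from random labels to a valid input. There the NO labels are random, so a
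collision bound is needed to turn them into a function, and a counting lemma from \cite{BFH21} to
show that this function is far. A further reduction, using concentration, brings in $\eps$. Our NO
function is always the XOR of the first two coordinates, and $\eps$ is just a factor in the union
bound over cycles.

The third is the machinery in the upper bound. That proof combines the stability of the support
vector machine, the theorem of \cite{BHMZ20}, Kirchberger's theorem, and a new compression scheme
built from ordered minimal certificates. We instead estimate the probability of one event in two
ways.

\section{Lower Bound Proof}

In this section we write points and labels with $0,1$ in place of $\pm1$. This change of variables is
affine, so a halfspace is now a function $\mathbf 1[L(z)\ge0]$ with $L$ affine.

\begin{definition}[Halfspace Testing]
An \emph{$m$-sample tester} with parameters $\eps,\delta$ is a randomized algorithm with the
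following guarantee for all $f\colon\zo^n\to\zo$ and all distributions $\cD$ on $\zo^n$. Given $m$
independent examples $(z,f(z))$ with $z\sim\cD$, its acceptance probability is at least $1-\delta$ if
$f$ is a halfspace, and at most $\delta$ if $f$ is $\eps$-far under $\cD$.
\end{definition}

A tester over $\R^n$ must handle distributions supported on the cube, so it is also a tester in this
sense. Throughout the section, let
\[
  p:=5\eps\le\tfrac12,\qquad k:=\lfloor (n-2)/3\rfloor,\qquad \XOR(z):=z_1\oplus z_2 .
\]

\subsection{Lower Bound Construction from Random Edges}

Assume for now that $k\ge1$. We use $3k+2$ coordinates and fix any remaining ones to $0$. A
\emph{key} is a vector $a\in\{0,\dots,B-1\}^{2k}$, where $B:=2^{k-1}$. It assigns an integer to each
vertex of the complete bipartite graph $K_{k,k}$. For every key we will define two inputs:
\begin{enumerate}
\item a YES input, consisting of a halfspace $h_a$ and a distribution $\cD^a_\yes$;
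\item a NO input, consisting of $\XOR$ and a distribution $\cD^a_\no$ under which it is $\eps$-far.
\end{enumerate}
The main lemma says that these look alike when the key is random.

\begin{lemma}[Indistinguishability]\label{lem:main}
Draw a uniformly random key, and let $\cS_\yes$ (respectively $\cS_\no$) be a sequence of $m$
independent examples from its YES input (respectively its NO input). If $\lambda:=mp/k<1$, then their
total variation distance satisfies
\[
  \TV(\cS_\yes,\cS_\no)\le\frac{\lambda^2}{1-\lambda^2}+\frac{8k^2}{2^k}.
\]
\end{lemma}

Both distributions begin by drawing a \emph{seed} $(u,v,x)\in\zo\times\zo\times\zo^{2k}$. With
probability $1-p$ the seed is all zeros. Otherwise $u,v,x$ are independent, $u$ and $v$ are uniform
bits, and $x=e_i+e_j$ is the indicator vector of a uniformly random edge $\{i,j\}$ of $K_{k,k}$.
Writing $b:=u\oplus v$, the distributions output the points
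\[
  \cD^a_\yes:\ \ \big(u,\,v,\,x,\,\bin(\inn{a,x}+b)\big),
  \qquad\qquad
  \cD^a_\no:\ \ \big(u,\,v,\,x,\,\bin(\inn{a,x})\big).
\]
Here $\bin(y)\in\zo^k$ is the binary expansion of $y$. It fits in $k$ bits because both integers lie
between $0$ and $2(B-1)+1=2^k-1$.

\subsubsection*{The YES Input}

An integer is a linear function of its binary digits, so
\[
  h_a\big(u,v,x,\bin(y)\big):=\mathbf 1\big[\,y-\inn{a,x}\ge1\,\big]
\]
defines a halfspace on the whole cube. A point drawn from $\cD^a_\yes$ has $y-\inn{a,x}=b$, so $h_a$
gives it the label $b$.

\subsubsection*{The NO Input}

The function $\XOR$ also gives each point the label $b$. But now, outside the all-zero case, $u$ and
$v$ are independent of the other coordinates. So the next proposition applies to $\cD^a_\no$, for
every key $a$.

\begin{proposition}\label{prop:far}
Let $n\ge2$. Suppose that $\cD$ outputs the origin with probability $1-p$, and otherwise outputs
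$(u,v,z')$, where $(u,v)$ is uniform in $\zo^2$ and independent of $z'$. Then $\XOR$ is $\eps$-far
under $\cD$.
\end{proposition}
\begin{proof}
For every affine $L$ and every $z'$,
\[
  L(0,0,z')+L(1,1,z')=L(0,1,z')+L(1,0,z').
\]
If $\mathbf 1[L\ge0]$ agreed with $\XOR$ at all four points, the left side would be negative and the
right side nonnegative. So it errs on at least one of the four, and its distance from $\XOR$ is at
least $p/4>\eps$.
\end{proof}

\subsection{Proof of Indistinguishability (Lemma~\ref{lem:main})}

\subsubsection{Proof Overview}

On an edge $\{i,j\}$, the tester sees $a_i+a_j+b$ in the YES case and $a_i+a_j$ in the NO case. If
the sampled edges form a forest, we can push the extra terms $b$ from the edges onto the vertices.
The YES examples for one key are then exactly the NO examples for a nearby key, and a random key
barely changes its distribution when moved a short distance.

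\subsubsection{Proof}

The seeds $(u_s,v_s,x_s)$, for $s\in[m]$, have the same distribution in both experiments and are
independent of the key. Let $b_s:=u_s\oplus v_s$. Let $G$ be the multigraph on the $2k$ vertices that
has one edge for each nonzero seed.

\emph{The graph is usually a forest.} Every cycle in $G$ has even length $r\ge2$, where a repeated
edge counts as a cycle of length $2$. To specify a cycle, list its vertices in order starting on the
left side (at most $k^r$ ways), and list the $r$ distinct indices $s$ that supply its edges (at most
$m^r$ ways). A given seed supplies a given edge with probability $p/k^2$. Hence
\begin{equation}\label{eq:cycle}
  \Pr[G\text{ has a cycle}]\le\sum_{r=2,4,\dots}k^rm^r\Big(\frac p{k^2}\Big)^r
  =\frac{\lambda^2}{1-\lambda^2}.
\end{equation}

\emph{On a forest, the key absorbs the labels.} Fix seeds for which $G$ is a forest, and choose a
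root in each component. Define $\Delta\in\Z^{2k}$ from the roots down. Set $\Delta_i:=0$ at each root
$i$, and set $\Delta_j:=b_s-\Delta_i$ when seed $s$ joins a child $j$ to its parent $i$. Then
$|\Delta_j|$ is at most the depth of $j$, so $\|\Delta\|_1\le(2k)^2$. Moreover
$\inn{\Delta,x_s}=b_s$ for every $s$, both sides being $0$ for a zero seed. Therefore
\[
  \inn{a,x_s}+b_s=\inn{a+\Delta,\,x_s}\qquad\text{for all }s\in[m].
\]
With the seeds fixed, the two experiments differ only in the $m$ integers that they write in binary.
These are $(\inn{a+\Delta,x_s})_s$ in the YES case and $(\inn{a,x_s})_s$ in the NO case. Applying one
map to two random variables cannot increase their total variation distance, so the distance between
the experiments, given these seeds, is at most
\begin{equation}\label{eq:shift}
  \TV(a+\Delta,\,a)=\Pr\big[a+\Delta\notin\{0,\dots,B-1\}^{2k}\big]
  \le\sum_{j=1}^{2k}\frac{|\Delta_j|}{B}\le\frac{8k^2}{2^k}.
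\end{equation}
Averaging over the seeds, $\TV(\cS_\yes,\cS_\no)$ is at most the sum of the bounds in
\eqref{eq:cycle} and \eqref{eq:shift}. \qed

\subsection{Completing the Proof}

Consider any $m$-sample tester with $n\ge2$, $\eps\le1/10$ and $\delta\le1/3$.

\paragraph*{Dependence on $n$.}
Suppose $n\ge41$, so that $k\ge13$ and $8k^2/2^k\le1/6$. The tester accepts $\cS_\yes$ with
probability at least $2/3$ and $\cS_\no$ with probability at most $1/3$, so their distance is at
least $1/3$. If $\lambda\le1/3$, Lemma~\ref{lem:main} would bound this distance by $1/8+1/6<1/3$.
Hence $\lambda>1/3$, that is,
\[
  m>\frac{k}{15\eps}\ge\frac{n}{60\eps}.
\]

\paragraph*{Dependence on $\delta$.}
If all $m$ examples are the origin with label $0$, the tester accepts with probability at least
$1-\delta$, since this is what it always sees when $f\equiv0$ and $\cD$ is concentrated at the
origin. On any input from Proposition~\ref{prop:far} (say with $z'=0$), it sees the same examples
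with probability at least $(1-p)^m$. Thus
\begin{equation}\label{eq:delta}
  (1-\delta)(1-p)^m\le\delta .
\end{equation}
Since $1-p\ge e^{-2p}$ and $1-\delta\ge\sqrt\delta$ in our range, we get
$m\ge\ln(1/\delta)/(20\eps)$. For $n\le40$ this is already $\Omega(n/\eps)$. So in all cases $m$ is
both $\Omega(n/\eps)$ and $\Omega(\log(1/\delta)/\eps)$, which proves the lower bound in
Theorem~\ref{thm:main}. \qed

\begin{remark}[Larger $\eps$ and $\delta$]\label{rem:range}
For any fixed $\gamma\in(0,1/2)$ and all sufficiently large $n$, the same proof covers
$\eps,\delta\le1/2-\gamma$, with constants depending on $\gamma$. Replace $u,v$ by
$d:=\lceil\gamma^{-2}\rceil$ bits and $\XOR$ by their parity, and take $k:=\lfloor(n-d)/3\rfloor$ and
$p:=4\eps/(2-3\gamma)\le1-\gamma/2$.

Only Proposition~\ref{prop:far} needs a new argument. A halfspace $g\colon\pmset^d\to\pmset$ is
nondecreasing or nonincreasing in each variable. So, for suitable signs, the fraction of cube edges
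on which it changes value is
$\frac1d\E[g(\xi)\sum_i\pm\xi_i]\le\frac1d\E|\sum_i\xi_i|\le d^{-1/2}\le\gamma$, where $\xi$ is uniform in
$\pmset^d$. On each remaining edge it disagrees with parity at exactly one endpoint. The distance is
therefore at least $p(1-\gamma)/2>\eps$. Lemma~\ref{lem:main} and \eqref{eq:delta} are unchanged, and
the tester must now achieve advantage $1-2\delta\ge2\gamma$.
\end{remark}

\section{Upper Bound Proof}

We return to labels $\pm1$. The probabilistic part of the argument works for any class $\cH$ of
$\pm1$-valued functions, so we state it in that generality.\footnote{As usual, functions and rules
are assumed measurable. For halfspaces, the weight vector that we choose depends continuously on the
sample points, so it is enough that $f$ be Borel.} Call a set of labeled examples \emph{realizable}
if some member of $\cH$ fits all of them. The following is a weak form of stable sample compression
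\cite{BHMZ20}.

\begin{definition}[Cores]
A \emph{rule} assigns a function $h_T\in\cH$ to every finite set $T$ of labeled examples. It has
\emph{cores of size $\ell$} if every finite realizable set $S$ has a subset $C$, with $|C|\le\ell$,
such that $h_T$ fits all of $S$ whenever $C\subseteq T\subseteq S$.
\end{definition}

\begin{theorem}\label{thm:general}
Suppose that $\cH$ has a rule with cores of size $\ell$, and that $\dist_\cD(f,h)\ge\eps$ for all
$h\in\cH$. Let $S$ consist of $m$ independent examples $(x,f(x))$ with $x\sim\cD$. Then
\[
  \Pr[S\text{ is realizable}]\le2^\ell\,(1-\eps/2)^m .
\]
\end{theorem}

\begin{remark}
A stable compression scheme of size $\ell$ that decompresses into $\cH$ gives such a rule, with the
compressed set as the core. So Theorem~\ref{thm:general} also recovers the general upper bound
\cite[Theorem 3.3]{CFHPS26}, without its hypothesis on certificate size.
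\end{remark}

\subsection{Upper Bound for Halfspaces}

We use Carath\'eodory's theorem (see, e.g., \cite[Chapter 1]{Mat02}): a point in the convex hull of a
set $V\subseteq\R^d$ lies in the convex hull of at most $d+1$ points of $V$.

\begin{corollary}\label{cor:halfspaces}
For all $n\ge1$ and $\eps,\delta\in(0,1)$, the consistency tester with
$m\ge\frac2\eps\big(n+2+\ln\frac1\delta\big)$ samples always accepts a halfspace over $\R^n$, and
accepts an $\eps$-far function with probability at most $\delta$.
\end{corollary}
\begin{proof}
It suffices to give a rule with cores of size $n+2$, for then Theorem~\ref{thm:general} bounds the
probability of accepting a far function by $2^{n+2}e^{-\eps m/2}\le\delta$.

Represent an example $(x,b)$ by the vector $b\cdot(x,-1)\in\R^{n+1}$. Let $K_T$ be the convex hull of
the vectors representing $T$, and let $q_T$ be the unique point of $K_T$ nearest the origin, with
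$q_\emptyset:=0$. Our rule is
\[
  h_T(x):=\sign\inn{q_T,(x,-1)} .
\]

Let $S$ be finite and nonempty, and suppose that $\sign(\inn{w,x}-t)$ fits it. After decreasing $t$
slightly, the vector $(w,t)$ has positive inner product with every vector representing $S$. So
$0\notin K_S$, and $q:=q_S\neq0$. For any $v\in K_S$, the function
$\theta\mapsto\|q+\theta(v-q)\|^2$ on $[0,1]$ is minimized at $0$. Its derivative there is
nonnegative, which says that
\[
  \inn{q,v}\ge\|q\|^2>0 .
\]
Taking $v=b\cdot(x,-1)$ shows that $h_S$ fits each example $(x,b)\in S$.

By Carath\'eodory's theorem, $q\in K_C$ for some $C\subseteq S$ with $|C|\le n+2$. If
$C\subseteq T\subseteq S$, then $q\in K_T\subseteq K_S$, so $q$ is also the point of $K_T$ nearest
the origin. Hence $h_T=h_S$, and $C$ is a core.
\end{proof}

\subsection{Proof of the General Bound (Theorem~\ref{thm:general})}

Flip an independent fair coin for each of the $m$ examples. Let $T$ be the set of examples that got
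heads, and let $N$ be the number of tails. We estimate the probability that $h_T$ fits $S$ in two
ways.

First, condition on the examples. If $S$ is realizable, then $T$ contains a given core of $S$ with
probability at least $2^{-\ell}$, and in that case $h_T$ fits $S$.

Second, condition instead on the coins and on the examples that got heads. This fixes $h_T\in\cH$.
The other $N$ examples are still independent draws, and $h_T$ errs on each with probability at least
$\eps$. So it fits them all with probability at most $(1-\eps)^N$.

Together these give
\[
  2^{-\ell}\,\Pr[S\text{ is realizable}]\ \le\ \Pr[h_T\text{ fits }S]\ \le\ \E\big[(1-\eps)^N\big]
  \ =\ (1-\eps/2)^m .
\]
This proves Theorem~\ref{thm:general}, and with it Corollary~\ref{cor:halfspaces} and the upper bound
in Theorem~\ref{thm:main}. \qed

\subsection*{Disclosure of AI Use}

The proofs and the text of this paper were produced by an AI system. Ideas taken from earlier work
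are credited in the introduction.

\begin{thebibliography}{CFHPS26}

\bibitem[BFH21]{BFH21}
Eric Blais, Renato Ferreira Pinto Jr., and Nathaniel Harms.
\newblock VC dimension and distribution-free sample-based testing.
\newblock In {\em STOC}, 2021.

\bibitem[BHMZ20]{BHMZ20}
Olivier Bousquet, Steve Hanneke, Shay Moran, and Nikita Zhivotovskiy.
\newblock Proper learning, Helly number, and an optimal SVM bound.
\newblock In {\em COLT}, 2020.

\bibitem[CFHPS26]{CFHPS26}
Xi Chen, Renato Ferreira Pinto Jr., Nathaniel Harms, Shyamal Patel, and Rocco A. Servedio.
\newblock Distribution-free halfspace testing with samples.
\newblock arXiv:2608.11346, 2026.

\bibitem[CHM92]{CHM92}
Zbigniew J. Czech, George Havas, and Bohdan S. Majewski.
\newblock An optimal algorithm for generating minimal perfect hash functions.
\newblock {\em Information Processing Letters}, 43:257--264, 1992.

\bibitem[CS89]{CS89}
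Kenneth L. Clarkson and Peter W. Shor.
\newblock Applications of random sampling in computational geometry, II.
\newblock {\em Discrete \& Computational Geometry}, 4:387--421, 1989.

\bibitem[GR02]{GR02}
Oded Goldreich and Dana Ron.
\newblock Property testing in bounded degree graphs.
\newblock {\em Algorithmica}, 32(2):302--343, 2002.

\bibitem[HLO23]{HLO23}
Satoshi Hayakawa, Terry Lyons, and Harald Oberhauser.
\newblock Estimating the probability that a given vector is in the convex hull of a random sample.
\newblock {\em Probability Theory and Related Fields}, 185, 2023. arXiv:2101.04250.

\bibitem[Mat02]{Mat02}
Ji\v{r}\'i Matou\v{s}ek.
\newblock {\em Lectures on Discrete Geometry}.
\newblock Springer, 2002.

\end{thebibliography}

\end{document}
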